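\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\Mp}{\mathrm{M}^{+}}
\newcommand{\Mm}{\mathrm{M}^{-}}
\newcommand{\Zr}{\textup{\v{Z}}}
\newcommand{\pp}{\pi\pi}
\newcommand{\dpp}{\mathit{dual}\,\pi\pi}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\bounds}{\rightsquigarrow}
\newcommand{\case}[2]{\smallskip\noindent\underline{\emph{Case #1: #2.}}}

\title{A Short Proof of the Dichotomy\\ for Quantified Ord-Horn Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

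\begin{document}
\maketitle

\begin{abstract}
Ord-Horn constraints are a classical tractable language for reasoning about the order of time points. Once universal quantifiers are admitted, some of them become hard. Rydval, Semani\v{s}inov\'a, and Wrona proved that the quantified constraint satisfaction problem of every Ord-Horn structure is in P or coNP-hard, and located the border. Earlier work had reduced this dichotomy to structures that define the relation $x=y\Rightarrow x\geq z$ or its dual.

This paper gives a short proof of the dichotomy from the same starting point. For tractability, an invariant of the evaluation game replaces an auxiliary proof system and its analysis. For hardness, one primitive positive formula replaces an arity reduction and a thirteen-case classification. The hardness argument does not use the Ord-Horn assumption, so it applies to all temporal structures that define the relation above.
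\end{abstract}

\section{Introduction}

The \emph{quantified constraint satisfaction problem} $\QCSP(\B)$ of a structure $\B$ with finitely many relations asks whether a given sentence, built from atomic formulas with $\wedge$, $\exists$, and $\forall$, is true in $\B$. Without $\forall$, this is the constraint satisfaction problem (CSP). A relation over $\Q$ is \emph{temporal} if it is first-order definable in $(\Q;<)$, and a structure on $\Q$ is temporal if all its relations are. Bodirsky and K\'ara~\cite{BK} classified the complexity of temporal CSPs. For QCSPs, the structures definable from equality alone have been classified~\cite{BC,ZMW}. The present paper concerns another natural class of temporal structures.

\subsection{Ord-Horn}

An \emph{Ord-Horn} (OH) formula, in the sense of Nebel and B\"urckert~\cite{NB}, is a conjunction of clauses
\[
 x_1\neq y_1\vee\dots\vee x_k\neq y_k\vee x\geq y \qquad (k\geq 0),
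\]
in which variables may repeat and the disjunct $x\geq y$ may be missing. Relations defined by such formulas, and structures all of whose relations are of this kind, are also called OH. The central examples are
\[
 \Mp=\{(x,y,z)\in\Q^3\mid x=y\Rightarrow x\geq z\},\qquad
 \Mm=\{(x,y,z)\in\Q^3\mid x=y\Rightarrow x\leq z\}.
\]

Chen and Wrona~\cite{CW} introduced the \emph{Guarded Ord-Horn} (GOH) formulas; we follow the presentation in~\cite{W21}. They form the least class that contains the formulas
\[
 x\leq y,\qquad \bigvee\nolimits_i x_i\neq y_i,\qquad
 \Big(\bigvee\nolimits_i x\neq x_i\Big)\vee x<y\vee\Big(\bigvee\nolimits_j y\neq y_j\Big),
\]
is closed under conjunction, and contains $(\bigwedge_i x_i\leq y_i)\wedge(\psi\vee\bigvee_i x_i\neq y_i)$ whenever it contains $\psi$. A structure is GOH if GOH formulas define all its relations. This notion enters our argument only through two results from 2012 and 2014.

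\begin{theorem}[Chen and Wrona~\cite{CW}]\label{thm:goh}
The QCSP of every GOH structure is in P.
\end{theorem}

\begin{theorem}[Wrona~\cite{W14}, in the form quoted in~\cite{RSW}]\label{thm:wrona}
If an OH structure $\B$ is not GOH, then $\QCSP(\B)$ is coNP-hard, or $\B$ primitively positively defines $\Mp$ or $\Mm$.
\end{theorem}

These results leave open the structures that define $\Mp$ or $\Mm$, including $(\Q;\Mp)$ itself. Rydval, Semani\v{s}inov\'a, and Wrona~\cite{RSW} closed this gap ten years later. Their answer involves a binary operation $\pp$ from~\cite{BK}, recalled in Section~\ref{sec:temporal}.

\subsection{Contributions}

We give short proofs of both parts of their answer. The first part is tractability.

\begin{theorem}[\cite{RSW}]\label{thm:easy}
The QCSP of every OH structure preserved by $\pp$ is in P.
\end{theorem}

Our algorithm is a trimmed version of the one in~\cite{RSW}, with derived clauses indexed by pairs of variables instead of triples. The difficulty is to show that accepted instances are true. In~\cite{RSW}, this is done by introducing a six-rule proof system, simulating it by the algorithm, extracting a strategy from it, and characterizing by derivations all the equalities that can arise in a play. We keep the idea behind that strategy: play low, and avoid ties unless forced. We then verify it directly, by an invariant that is checked one move at a time (Lemma~\ref{lem:true}). No proof system is needed.

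The second part is hardness, which is shown in~\cite{RSW} for OH structures. We prove it without that restriction.

\begin{theorem}\label{thm:hard}
If a temporal structure $\B$ primitively positively defines $\Mp$ and is not preserved by $\pp$, then $\QCSP(\B)$ is coNP-hard.
\end{theorem}

As in~\cite{RSW}, hardness comes from the relation
\[
 \Zr=\{(x_1,y_1,x_2,y_2)\in\Q^4\mid y_1<y_2\wedge(x_1\neq y_1\vee x_2\neq y_2)\}.
\]
The original proof reduces to relations of arity at most four and then distinguishes thirteen cases. Some of them lead to $\Zr$, and others to the PSPACE-hardness theorem of~\cite{ZMW}. We show that a single formula, which works in every arity, always produces $\Zr$ (Lemma~\ref{lem:define}).

Together, the four theorems above give the main theorem of~\cite{RSW}.

\begin{theorem}[\cite{RSW}]\label{thm:main}
For an OH structure $\B$, the problem $\QCSP(\B)$ is in P if $\B$ is GOH or is preserved by $\pp$ or by $\dpp$. In all other cases it is coNP-hard.
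\end{theorem}

Theorems~\ref{thm:goh} and~\ref{thm:wrona} are quoted without proof, as they are in~\cite{RSW}, and are used only in this last step. Theorems~\ref{thm:easy} and~\ref{thm:hard} are proved in full from Propositions~\ref{prop:red} and~\ref{prop:nb} below and the NP-hardness of hypergraph $2$-colouring. No result of~\cite{RSW} is assumed.

\section{Preliminaries}

\subsection{First-order structures}

We write $[k]$ for $\{1,\dots,k\}$. A formula is \emph{quantified primitive positive} (qpp) if it is built from atomic formulas, including $x=y$ and $\bot$, with $\wedge$, $\exists$, and $\forall$. It is \emph{primitive positive} (pp) if $\forall$ does not occur. Substituting definitions for atoms gives the following standard fact.

\begin{proposition}[see~\cite{BC}]\label{prop:red}
If $\B$ qpp-defines every relation of a structure $\mathfrak{A}$ on the same domain, then $\QCSP(\mathfrak{A})$ reduces to $\QCSP(\B)$ in logarithmic space.
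\end{proposition}

A prenex sentence describes a game. Following the quantifier prefix, the \emph{existential player} (EP) and the \emph{universal player} (UP) choose values for their respective variables. The EP wins if the final assignment satisfies the quantifier-free part, and the sentence is true exactly when she has a winning strategy. We write $\phi\models\psi$ if every assignment in $\Q$ that satisfies $\phi$ also satisfies $\psi$.

\subsection{Temporal structures}\label{sec:temporal}

We treat a tuple as a map $t\colon X\to\Q$ on a finite set of variables. A \emph{level} of $t$ is a non-empty set $A=t^{-1}(q)$, and $t(A)$ denotes its value $q$. Membership of $t$ in a temporal relation depends only on the weak linear order that $t$ induces on $X$.

For a non-empty set $A$ of variables, the formula $\Eq(A)$ says that all variables in $A$ are equal. An \emph{M-clause} is a formula
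\[
 A\rhd z\quad:=\quad \big(\Eq(A)\Rightarrow a\geq z\big),
\]
where the choice of $a\in A$ does not matter. Thus $\{x\}\rhd z$ is $x\geq z$, and $\{x,y\}\rhd z$ is $\Mp(x,y,z)$. If $A\subseteq B$, then $A\rhd z$ entails $B\rhd z$. M-clauses are OH, so the next result applies to them.

\begin{proposition}[\cite{NB}]\label{prop:nb}
Satisfiability in $\Q$ of a given OH formula is decidable in polynomial time.
\end{proposition}

Fix strictly increasing maps $e_-\colon\Q\to\Q_{<0}$ and $e_+\colon\Q\to\Q_{>0}$, and let
\[
 \pp(x,y)=\begin{cases}e_-(x)&\text{if }x\leq 0,\\ e_+(y)&\text{if }x>0,\end{cases}
 \qquad\qquad \dpp(x,y)=-\pp(-x,-y).
\]
An operation \emph{preserves} a relation if the relation is closed under applying it coordinatewise. It preserves a structure if it preserves all its relations.

\begin{definition}
Let $R\subseteq\Q^X$ be temporal and $t\in\Q^X$. A tuple $r\in R$ \emph{supports} a level $A$ of $t$ if $r$ is zero on $A$ and positive on all higher levels of $t$. The level is \emph{supported} if such an $r\in R$ exists.
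\end{definition}

The next lemma is all we need to know about $\pp$. It rephrases the syntactic description due to Bodirsky, Chen, and Wrona~\cite{BCW}; the nested use of $\pp$ in its proof goes back to~\cite{BK}.

\begin{lemma}\label{lem:support}
A temporal relation $R$ is preserved by $\pp$ if and only if it contains every tuple all of whose levels are supported.
\end{lemma}

\begin{proof}
``$\Rightarrow$'' Let $A_1,\dots,A_k$ be the levels of $t$ in increasing order, supported by $r_1,\dots,r_k\in R$. Put $w_k=r_k$ and $w_j=\pp(r_j,w_{j+1})$ for $j<k$; these tuples lie in $R$. For $j<k$, the tuple $w_j$ is a negative constant on $A_j$, while on $A_{j+1}\cup\dots\cup A_k$ it is positive and ordered like $w_{j+1}$. By downward induction, $w_j$ is ordered like $t$ on $A_j\cup\dots\cup A_k$. Taking $j=1$ gives $t\in R$.

``$\Leftarrow$'' Let $t=\pp(r,r')$ with $r,r'\in R$, and let $A$ be a level of $t$. If $t(A)<0$, then $r$ is constant on $A$ and larger on all higher levels of $t$. If $t(A)>0$, then the same holds for $r'$. So a translate of $r$ or of $r'$ supports $A$. Hence $t\in R$.
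\end{proof}

For OH relations this yields a normal form. Both the statement and the device of combining a maximum with a lexicographic order appear in~\cite{RSW}.

\begin{lemma}\label{lem:normal}
Every OH relation $R$ preserved by $\pp$ is defined by a conjunction of M-clauses and formulas $\neg\Eq(A)$.
\end{lemma}

\begin{proof}
It suffices to find, for each $t\notin R$, a formula of one of these two kinds that holds throughout $R$ and fails at $t$. By Lemma~\ref{lem:support}, some level $A$ of $t$ is unsupported. Let $H$ be the union of the higher levels. Then $t$ violates $\neg\Eq(A)$ and each $A\rhd z$ with $z\in H$. Suppose that each of these formulas is also violated by a tuple in $R$. Translating these tuples, we get $r_1,\dots,r_m\in R$ with $m\geq1$, all zero on $A$, such that each $z\in H$ is positive in at least one of them.

Choose a tuple $r$ that orders the variables $v$ as the vectors
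\[
 \big(\max\nolimits_j r_j(v),\ r_1(v),\ \dots,\ r_m(v)\big)
\]
are ordered lexicographically. Consider a clause in an OH definition of $R$. If $r$ falsifies all its disequalities, then so does every $r_j$. The clause then has a disjunct $x\geq y$ that holds in every $r_j$, and therefore in $r$. Thus $r\in R$. The vectors above are zero on $A$ and have a positive first entry on $H$. So a translate of $r$ supports $A$, a contradiction.
\end{proof}

\section{Solving the tractable cases}

Here we prove Theorem~\ref{thm:easy}. Let $\Phi$ be a prenex sentence whose quantifier-free part $\phi$ is a conjunction of M-clauses. Let $U$ be its set of universal variables, and write $x\prec y$ if $x$ is quantified before $y$. For distinct variables $p$ and $z$, define a \emph{long} and a \emph{short} clause:
\begin{align*}
 L(p,z)&:=\big(\{p\}\cup\{u\in U\setminus\{z\}\mid p\prec u\}\big)\rhd z,\\
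 S(p,z)&:=\big(\{p\}\cup\{u\in U\mid p\prec u\prec z\}\big)\rhd z.
\end{align*}
The short clause omits the universal variables that come after both $p$ and $z$. In particular, $S(p,z)$ is just $p\geq z$ when $z\prec p$.

\begin{algorithm}[ht]
\caption{Evaluating a quantified conjunction of M-clauses.}\label{alg}
\KwIn{a sentence $\Phi$ as above, with quantifier-free part $\phi$}
\While{there are distinct $p,z$ such that $\phi\models L(p,z)$ and $S(p,z)$ is not in $\phi$}{
  add $S(p,z)$ to $\phi$\;}
\If{$\phi$ contains some $S(p,z)$ such that the later of $p,z$ is universal}{
  \Return \emph{false}\;}
\Return \emph{true}\;
\end{algorithm}

\begin{example}
The following sentence condenses an example from~\cite{RSW}:
\[
 \exists p\,\forall u\,\exists x\,\forall v\ \big((x\geq p)\wedge(\{p,u,v\}\rhd x)\wedge(\{u,x\}\rhd v)\big).
\]
Its second clause is $L(p,x)$, so the algorithm adds $S(p,x)$, which is $\{p,u\}\rhd x$. Only after this does $\phi$ entail $L(p,v)$, which is $\{p,u\}\rhd v$. The algorithm adds $S(p,v)$ and rejects, because $v$ is universal.
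\end{example}

\subsection{False instances}

Passing from $L(p,z)$ to $S(p,z)$ is analogous to universal reduction for quantified Boolean formulas~\cite{KKF}. We justify it in the same way as~\cite{RSW}.

\begin{lemma}\label{lem:false}
If Algorithm~\ref{alg} rejects $\Phi$, then $\Phi$ is false.
\end{lemma}

\begin{proof}
Suppose that the EP has a winning strategy for $\phi$, and that $\phi\models L(p,z)$. We claim that every play following this strategy satisfies $S(p,z)$. If some play did not, the UP could repeat it up to and including the later of $p,z$, and then give every remaining universal variable the value of $p$. The resulting play would violate $L(p,z)$, and hence $\phi$. So the strategy stays winning throughout the loop.

However, the UP can violate $S(p,z)$ whenever the later of $p,z$ is universal. If $z\prec p$, he plays $p$ below $z$. If $p\prec z$, he copies the value of $p$ to the universal variables between them and plays $z$ above $p$. So the algorithm does not reject a true sentence.
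\end{proof}

\subsection{True instances}

\begin{lemma}\label{lem:true}
If Algorithm~\ref{alg} accepts $\Phi$, then $\Phi$ is true.
\end{lemma}

\begin{proof}
Let $\phi$ be the formula at the end of the run. It contains the input clauses, and for all distinct $p,z$:
\begin{equation}\label{eq:sat}
 \text{if $\phi\models L(p,z)$, then $\phi\models S(p,z)$ and the later of $p,z$ is existential.}
\end{equation}
A \emph{position} is a map $s\colon X\to\Q$ on an initial segment $X$ of the variables. Call it \emph{good} if every level $A$ of $s$, with $\prec$-first element $p$, satisfies:
\begin{itemize}
\item[(G1)] $\phi\wedge\Eq\big(\{p\}\cup\{u\in U\cap X\mid p\prec u\}\big)\models\Eq(A)$;
\item[(G2)] if $z\in X$ and $\phi\models\big(A\cup(U\setminus X)\big)\rhd z$, then $s(A)\geq s(z)$.
\end{itemize}
Informally, (G1) says that the UP could have forced all of $A$ to equal $p$ by copying $p$ at every turn so far. Condition (G2) says that he cannot force a wrong inequality between $A$ and a played variable by copying $p$ from now on.

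The empty position is good. A good position $s$ defined on all variables satisfies $\phi$. Indeed, if $D\rhd z$ is a clause of $\phi$ and $s$ is constant on $D$, then $D$ lies in a level $A$, so $\phi\models A\rhd z$ and (G2) applies. It therefore suffices to show that the EP can keep the position good.

Let $s\colon X\to\Q$ be good, let $x$ be the next variable, and put $W=\{u\in U\mid x\prec u\}$. Abbreviate $\phi\models(A\cup W)\rhd z$ by $A\bounds z$. For a level $A$ of $s$ with first element $p$, we have:
\begin{equation}\label{eq:key}
 \text{if $A\bounds x$, then $\phi\models S(p,x)$ and $x$ is existential.}
\end{equation}
To see this, note that the premise of $L(p,x)$ equates $p$ with the universal variables of $X$ after $p$ and with those in $W$. By (G1), this premise and $\phi$ together entail $\Eq(A\cup W)$. So $A\bounds x$ gives $\phi\models L(p,x)$, and \eqref{eq:sat} applies.

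Suppose that $x$ receives the value $q$, and let $C$ be its level in the new position. Every other level is a level of $s$. It inherits (G1), whose premise can only get stronger, and it inherits (G2) for $z\in X$, since $W\subseteq U\setminus X$. So the new position is good provided that:
\begin{itemize}
\item[(a)] $C$ satisfies (G1) in the new position;
\item[(b)] if $z\in X$ and $C\bounds z$, then $q\geq s(z)$;
\item[(c)] if $A$ is a level of $s$ and $A\bounds x$, then $s(A)\geq q$.
\end{itemize}
Note that (a) is trivial when $C=\{x\}$.

\case{1}{$x$ is universal}
Here $q$ is arbitrary. Condition (c) is vacuous by \eqref{eq:key}. If $C=\{x\}$, then (b) is vacuous too, because $\{x\}\bounds z$ means $\phi\models L(x,z)$, which \eqref{eq:sat} excludes. Otherwise $C=B\cup\{x\}$ for a level $B$ of $s$. Then (a) follows from (G1) for $B$, since $x$ joins the variables equated in the premise. Condition (b) is (G2) for $B$, since $C\cup W=B\cup(U\setminus X)$.

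\case{2}{$x$ is existential}
Now $W=U\setminus X$. Let $Y=\{y\in X\mid\phi\models x\geq y\}$. Applying \eqref{eq:sat} to $L(x,z)$ gives:
\begin{equation}\label{eq:lower}
 \text{if $z\in X$ and $\{x\}\bounds z$, then $z\in Y$.}
\end{equation}
If $Y$ is empty, the EP chooses $q$ below all values of $s$. Then $C=\{x\}$, (b) is vacuous by \eqref{eq:lower}, and (c) is clear. Otherwise, choose $y\in Y$ with $s(y)$ maximal, and let $B$ be its level in $s$. Since $A\bounds x$ implies $A\bounds y$, condition (G2) gives:
\begin{equation}\label{eq:upper}
 \text{if $A$ is a level of $s$ and $A\bounds x$, then $s(A)\geq s(B)$.}
\end{equation}

\case{2.1}{$B\bounds x$ fails}
The EP chooses $q$ above $s(B)$ and below all larger values of $s$. Then $C=\{x\}$, and (b) follows from \eqref{eq:lower} and the choice of $y$. Any level $A$ in (c) differs from $B$. So $s(A)>s(B)$ by \eqref{eq:upper}, and hence $s(A)>q$.

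\case{2.2}{$B\bounds x$ holds}
The EP chooses $q=s(B)$. Then $C=B\cup\{x\}$, and (c) is \eqref{eq:upper}. Let $p$ be the first element of $B$. By \eqref{eq:key}, we have $\phi\models S(p,x)$. The premise of $S(p,x)$ is exactly the equality assumed in (G1) for $B$. Together with $\phi$, it therefore entails $\Eq(B)$ and $p\geq x\geq y=p$, which proves (a). Finally, $B\bounds x$ and $y\in B\cap Y$ show that $\phi\wedge\Eq(B\cup W)\models x=y$. So $C\bounds z$ implies $B\bounds z$, and (b) follows from (G2) for $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
Fix a definition as in Lemma~\ref{lem:normal} for each of the finitely many relations of the structure. Given an instance, reject it if it contains $\bot$. Otherwise put it in prenex form, substitute these definitions, and write each equality atom as two inequalities. Append $\forall u$ to the prefix, with $u$ new, and replace each $\neg\Eq(A)$ by $A\rhd u$. This preserves truth, because $\neg\Eq(A)$ is equivalent to $\forall u\,(A\rhd u)$.

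By Lemmas~\ref{lem:false} and~\ref{lem:true}, Algorithm~\ref{alg} decides the resulting sentence. With $n$ variables, it adds at most $n^2$ clauses and makes $O(n^4)$ entailment tests. Moreover, $\phi\models A\rhd z$ holds exactly when the OH formula $\phi\wedge\Eq(A)\wedge(z\geq a)\wedge(z\neq a)$, with $a\in A$, is unsatisfiable. By Proposition~\ref{prop:nb}, each test takes polynomial time.
\end{proof}

\section{Unifying the hard cases}

We now prove Theorems~\ref{thm:hard} and~\ref{thm:main}. The basic tool, also used in~\cite{RSW}, is the formula $(v\geq y)\wedge\Mp(y,x,v)$. It pins $v$ to $y$ when $x=y$, and otherwise allows any $v\geq y$. We attach one such switch to each level of a tuple that witnesses the failure of $\pp$. Any single level can be pinned, but not all levels at once, and a minimal obstruction yields $\Zr$.

\begin{lemma}\label{lem:define}
If a temporal relation $R$ is not preserved by $\pp$, then $(\Q;R,\Mp,<)$ pp-defines~$\Zr$.
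\end{lemma}

\begin{proof}
By Lemma~\ref{lem:support}, there is a tuple $t\notin R$ whose levels $A_1,\dots,A_k$, listed in increasing order, are all supported. Take rationals $q_1<\dots<q_k$. Call $J\subseteq[k]$ \emph{feasible} if some $r\in R$ satisfies
\[
 r(v)\geq q_j\quad\text{for all $j\in[k]$ and $v\in A_j$,\quad with equality whenever $j\in J$.}
\]
This does not depend on the choice of the $q_j$, since any two choices differ by an automorphism of $(\Q;<)$. Subsets of feasible sets are feasible. The set $[k]$ is infeasible, because $t\notin R$.

Every singleton $\{j\}$ is feasible. Indeed, let $r$ support $A_j$. Choose $q_j=0$, choose $q_1,\dots,q_{j-1}$ below all values of $r$, and choose $q_{j+1},\dots,q_k$ positive but below all positive values of $r$. Then $r$ is as required.

Let $J$ be an inclusion-minimal infeasible set. By the above, it contains two elements $a<b$. Let $\bar v$ list the variables of $R$, and let $\theta(x_1,y_1,\dots,x_k,y_k)$ be the formula
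\[
 (y_1<\dots<y_k)\ \wedge\ \exists\bar v\,\Big(R(\bar v)\wedge
 \bigwedge_{j\in[k]}\ \bigwedge_{v\in A_j}\big((v\geq y_j)\wedge\Mp(y_j,x_j,v)\big)\Big).
\]
It is pp, since $v\geq y$ is $\Mp(v,v,y)$. It holds exactly when $y_1<\dots<y_k$ and the set $\{j\mid x_j=y_j\}$ is feasible. Add the conjuncts $x_j=y_j$ for $j\in J\setminus\{a,b\}$, and existentially quantify all variables except $x_a,y_a,x_b,y_b$. We claim that the result defines $\Zr$.

It entails $y_a<y_b$, and it entails $x_a\neq y_a\vee x_b\neq y_b$ because $J$ is infeasible. Conversely, let $(x_a,y_a,x_b,y_b)\in\Zr$. Extend $y_a,y_b$ to a sequence $y_1<\dots<y_k$. Choose $x_j=y_j$ for $j\in J\setminus\{a,b\}$, and $x_j\neq y_j$ for $j\notin J$. Then $\{j\mid x_j=y_j\}$ is a proper subset of $J$, so it is feasible and $\theta$ holds.
\end{proof}

The remaining reduction is a symmetric form of the two-chain gadget in~\cite{RSW}, which in turn adapts the chains of~\cite{ZMW}.

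\begin{lemma}\label{lem:chain}
$\QCSP(\Q;\Mp,\Zr)$ is coNP-hard.
\end{lemma}

\begin{proof}
It is NP-complete to decide whether the vertices of a hypergraph can be $2$-coloured so that every edge contains both colours (Set Splitting in~\cite{GJ}). Given vertices $u_1,\dots,u_n$, viewed as variables, and edges $E_1,\dots,E_m$ with $m\geq1$, let
\[
 \chi(c_0,c_m):=\exists c_1\dots\exists c_{m-1}\ \bigwedge_{j\in[m]}
 \Big((c_j\geq c_{j-1})\wedge\bigwedge_{u\in E_j}\Mp(c_{j-1},u,c_j)\Big).
\]
Fix values for the vertices, and let $q\in\Q$. Clearly $\chi(q,q)$ holds. If every edge has a vertex of value $q$, then $c_0=q$ forces $c_1,\dots,c_m$ in turn to equal $q$. If some edge $E_j$ has no such vertex, then $\chi(q,q+1)$ holds: take $c_i=q$ for $i<j$ and $c_i=q+1$ for $i\geq j$. Consequently, the sentence
\[
 \exists y_1\exists y_2\,\forall u_1\dots\forall u_n\,\exists x_1\exists x_2\
 \big(\chi(y_1,x_1)\wedge\chi(y_2,x_2)\wedge\Zr(x_1,y_1,x_2,y_2)\big)
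\]
says that, for some $y_1<y_2$, no assignment to the vertices puts both values $y_1$ and $y_2$ into every edge. This holds exactly when the hypergraph is not $2$-colourable. The sentence can be written down in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The formula $\Mp(y,y,x)\wedge\forall z\,\Mp(x,y,z)$ defines $x<y$. So $\B$ qpp-defines $\Zr$ by Lemma~\ref{lem:define}. Now apply Lemma~\ref{lem:chain} and Proposition~\ref{prop:red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing a structure by its image under $q\mapsto-q$ changes neither its QCSP nor whether it is OH. It exchanges the roles of $\pp$ and $\dpp$, and those of $\Mp$ and $\Mm$. So Theorems~\ref{thm:easy} and~\ref{thm:hard} also hold with $\dpp$ and $\Mm$ in place of $\pp$ and $\Mp$.

The three tractable cases now follow from Theorem~\ref{thm:goh}, Theorem~\ref{thm:easy}, and the dual of Theorem~\ref{thm:easy}. Suppose that $\B$ falls under none of them. By Theorem~\ref{thm:wrona}, either $\QCSP(\B)$ is coNP-hard, or $\B$ pp-defines $\Mp$ or $\Mm$. In the second case, Theorem~\ref{thm:hard} or its dual gives coNP-hardness.
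\end{proof}

\section{Open questions}

We have not addressed the following two questions, which go back to~\cite{RSW}.

\medskip\noindent\emph{Question 1:} Is the QCSP of every OH structure in coNP or PSPACE-hard?

\medskip\noindent\emph{Question 2:} Which temporal structures preserved by $\pp$ have a tractable QCSP?

\medskip
By Theorem~\ref{thm:hard}, an answer to Question~2 would locate the border of tractability for all temporal structures that pp-define $\Mp$, assuming $\mathrm{P}\neq\mathrm{NP}$. Outside OH, a lower bound on an existential variable may be a disjunction such as $x\geq y\vee x\geq y'$. The set $Y$ in the proof of Lemma~\ref{lem:true} does not capture such bounds.

\end{document}
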